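\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\H{\mathbb H}
\def\Dcal{\mathcal D}\def\Fcal{\mathcal F}\def\Gcal{\mathcal G}\def\Vcal{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp semiparametric Bernstein--von Mises theorems\\ for reversible diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian inference on functionals of the potential of a continuously observed periodic reversible diffusion in dimension $d$. We prove a Bernstein--von Mises theorem for general priors whose localisation hypothesis does not depend on $d$: the posterior need only be bounded in $C^2$ and contract in $L^2$ at rate $o(T^{-1/4})$. No entropy condition is used, and the rate cannot be relaxed, even for smooth linear functionals. For a non-rescaled Mat\'ern prior of regularity $\alpha$ and a smooth non-constant potential, the theorem holds for all linear functionals with finite information bound if and only if $\alpha>d/2-2$. Below this threshold we identify the bias that destroys it. Besov-Laplace priors and nonlinear functionals are also treated.
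\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a particle moves according to
\begin{equation}\label{sde}
dX_t=\nabla B(X_t)\,dt+dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $W$ is a Brownian motion and the unknown potential $B$ is one-periodic. One trajectory $X^T=(X_t:0\le t\le T)$ is recorded, $B$ is given a nonparametric prior, and the target is a real functional $\Psi(B)$, such as the entropy of the invariant measure. A semiparametric Bernstein--von Mises (BvM) theorem says that as $T\to\infty$ the posterior of $\Psi(B)$ becomes normal, with an efficient estimator as its centre and the information bound as its variance. Credible intervals are then valid confidence intervals.

Giordano and Ray \cite{GR25} proved such a theorem for \eqref{sde}. Their general result requires the posterior to be bounded in $H^{d+1+\kappa}$ and consistent in $H^{d/2+1+\kappa}$, and the derivative $\psi$ of $\Psi$ to lie in $H^t$ with $t>(d/2-1)_+$. They apply it to priors that are rescaled towards zero as $T$ grows. The smoothness of $\nabla B$ must satisfy $s>3d/2$ for Mat\'ern priors, $s>d$ for Gaussian wavelet priors, and $s>d+\max(d/2,2)$ for Besov-Laplace priors. They suggest that the smoothness requirement may not be intrinsic, and leave open both contraction rates and BvM theorems for non-rescaled Gaussian priors.

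The main obstacle is an empirical process evaluated at a posterior draw. We determine the size of this term. Theorem \ref{thm:general} contains the general theorem of \cite{GR25} and extends it in two ways. First, consistency in $H^\tau$ for some $\tau>d/2$, $\tau\ge1$, is enough, and $\psi$ may be any element of $H^{-1}$, which is the condition for a finite information bound. Second, and this is our main result, all dependence on the dimension can be removed: it suffices that the posterior concentrates on sets where
\[
\|B\|_{C^2}=O(1),\qquad \|B-B_0\|_2=o(T^{-1/4}).
\]
Proposition \ref{prop:sharp} shows that this rate is best possible.

For Mat\'ern priors, rescaled or not, Theorem \ref{thm:gauss} gives an expansion of the marginal posterior for every prior regularity $\alpha>0$. Besides the familiar regularisation bias it contains a second bias, which is negligible for all functionals exactly when $\alpha>d/2-2$. Thus for $d\ge5$ a rough conjugate prior can invalidate inference on a single Fourier coefficient of a smooth potential. The theorem also answers the question on non-rescaled priors in this model. For the rescaled Mat\'ern and Besov-Laplace priors of \cite{GR25}, Theorems \ref{thm:gauss} and \ref{thm:laplace} lower the smoothness requirement to $s>d/2$.

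Contraction rates for \eqref{sde} were obtained in \cite{GR22}, and for non-rescaled Gaussian priors with $d=1$ in \cite{vWvZ}. Nickl and Ray \cite{NR20} proved BvM theorems for non-reversible drifts when $d\le3$. The regularisation bias of Gaussian priors is well understood in white noise \cite{KvdVvZ}. Failures of the BvM theorem caused by adaptive priors or by quadratic functionals are studied in \cite{RR12,CR15}. More recently Rosa \cite{Ro26} used Stein's method to identify and correct posterior biases in white noise and histogram models.

Like \cite{GR25}, we start from the Laplace transform method of Castillo and Rousseau \cite{CR15}. We then avoid taking a supremum of the empirical process. Instead we add it to the log-likelihood and estimate the resulting change in the logarithm of the normalising constant, removing one unit of time after another. This perturbation of a free energy, and the leave-one-out (cavity) argument, are borrowed from spin glass theory \cite{Tal}. The leading term is small because of a cancellation specific to reversible diffusions. In the applications we compare empirical and population norms, as Rosa \cite{Ro25} does in regression, and we bound wavelet coefficients one at a time by posterior Laplace transforms, as in Castillo \cite{Ca14}.

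\paragraph{Notation.} Function spaces are over $\T^d=\R^d/\Z^d$, and a dot, as in $\dot H^1$, indicates zero mean. We write $e_k=e^{2\pi i k\cdot x}$, $f_k$ for Fourier coefficients, $\langle k\rangle=(1+4\pi^2|k|^2)^{1/2}$ and $\|f\|_{H^t}^2=\sum_k\langle k\rangle^{2t}|f_k|^2$. The $L^2$ pairing, extended by duality, is $\ip{\cdot}{\cdot}$, and $p'$ is the conjugate exponent of $p$. For a measure $\pi$ we put $\pi(f)=\int f\,d\pi$. Constants $c,C$, and those hidden in $\lesssim$, do not depend on $T$. When $O_P$ or $o_P$ is applied to a posterior draw, it refers to the joint law of the data and the draw.

\section{Main results}

\subsection{The model and the posterior distribution}

The data follow \eqref{sde} with true potential $B_0\in\dot C^2$. Modulo $\Z^d$, the process is reversible with invariant density $\mu=\mu_{B_0}$, where $\mu_B=e^{2B}/\int e^{2B}$. Let $\hat\mu_T=T^{-1}\int_0^T\delta_{X_t}dt$ and
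\begin{gather*}
\ip fg_L=\mu(\nabla f\cdot\nabla g),\qquad \ip fg_T=\hat\mu_T(\nabla f\cdot\nabla g),\\
D(f,g)=\ip fg_T-\ip fg_L,\qquad M_t(f)=\int_0^t\nabla f(X_s)\cdot dW_s .
\end{gather*}
By Girsanov's theorem the log-likelihood $\ell_T(B)=\int_0^T\nabla B(X_t)\cdot dX_t-\frac T2\|B\|_T^2$ satisfies
\begin{equation}\label{lan}
\ell_T(B_0+h)-\ell_T(B_0)=M_T(h)-\tfrac T2\|h\|_T^2 .
\end{equation}
A prior $\Pi=\Pi_T$ yields the posterior $d\Pi(B|X^T)\propto e^{\ell_T(B)}d\Pi(B)$.

\subsection{A general Bernstein--von Mises theorem}

We consider functionals of the form
\begin{equation}\label{expansion}
\Psi(B)=\Psi(B_0)+\ip{\psi}{B-B_0}+R(B),\qquad \psi\in\dot H^{-1}.
\end{equation}
The least favourable direction $\psi_L\in\dot H^1$ is defined by $\ip{\psi_L}f_L=\ip\psi f$ for all $f\in H^1$, that is, $-\nabla\cdot(\mu\nabla\psi_L)=\psi$. The information bound is $\sigma^2=\|\psi_L\|_L^2$. An efficient estimator is one with
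\[
\hat\Psi_T=\Psi(B_0)+\frac1T\int_1^T\nabla\psi_L(X_t)\cdot dW_t+o_P(T^{-1/2}).
\]
We start the integral at time $1$ so that it exists for every $\psi_L\in H^1$ and every $x_0$.

\begin{definition}
The BvM theorem holds for $\Psi$ if the bounded Lipschitz distance between the posterior law of $\sqrt T(\Psi(B)-\hat\Psi_T)$ and $N(0,\sigma^2)$ tends to zero in probability.
\end{definition}

\begin{theorem}\label{thm:general}
Let $B_0\in\dot C^2$, let $\Pi=\Pi_T$ be priors on $\dot C^2$, and let $\Psi$ satisfy \eqref{expansion}. Let $\gamma_T\in\dot C^1$ be non-random, with $\gamma_T\to\psi_L$ in $H^1$ and $\|\nabla\gamma_T\|_\infty=o(\sqrt T)$. Let $\Dcal_T$ be non-random measurable sets with $\Pi(\Dcal_T|X^T)\to1$ in probability, such that
\begin{equation}\label{linear}
\sup_{B\in\Dcal_T}|\Psi(B)-\Psi(B_0)-\ip{B-B_0}{\gamma_T}_L|=o(T^{-1/2})
\end{equation}
and, for every $u$ near zero,
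\begin{equation}\label{shift}
\frac{\int_{\Dcal_T}e^{\ell_T(B-u\gamma_T/\sqrt T)}d\Pi(B)}{\int_{\Dcal_T}e^{\ell_T(B)}d\Pi(B)}\to1\quad\text{in probability.}
\end{equation}
Assume that one of the following holds uniformly over $B\in\Dcal_T$.
\begin{itemize}
\item[(A)] $\|B-B_0\|_{H^\tau}\to0$ for some $\tau>d/2$ with $\tau\ge1$, and $\|\nabla(B-B_0)\|_\infty\|\nabla\gamma_T\|_\infty=o(\sqrt T)$.
\item[(B)] $\|B\|_{C^2}+\|\gamma_T\|_{C^2}=O(1)$ and $\|B-B_0\|_2=o(T^{-1/4})$.
\end{itemize}
Then the BvM theorem holds for $\Psi$.
\end{theorem}

Condition \eqref{shift} is the prior invariance condition of \cite{CR15,GR25}. The hypotheses of \cite[Theorem 1]{GR25} imply \eqref{linear} by H\"older's inequality. They imply (A), with $\tau=d/2+1+\kappa$, by Sobolev embedding. That theorem is therefore a special case, and its bound in $H^{d+1+\kappa}$ is not needed.

We call the remainder \emph{quadratic} if $R(B)=O(\|B-B_0\|_2^2)$ as $\|B-B_0\|_2\to0$ with $\|B\|_\infty$ bounded. By \cite[Examples 1--7]{GR25}, this holds for linear functionals, for $\int B^m$ and $\int\mu_B^m$ with integer $m\ge2$, for $\int\mu_B\log\mu_B$ and $\int\sqrt{\mu_B}$, and for $\int\varphi\mu_B$ with $\varphi$ bounded. The rate in (B) is the one that makes such a remainder negligible. It is needed even when $R=0$.

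\begin{proposition}\label{prop:sharp}
Let $d\ge9$, $0\ne B_0\in\dot C^\infty$ and $m_T\to\infty$. There are a Gaussian prior not depending on $T$ and a linear functional with $\psi\in\dot C^\infty$ for which the BvM theorem fails, although all hypotheses of Theorem \ref{thm:general}(B) hold with $m_TT^{-1/4}$ in place of $o(T^{-1/4})$.
\end{proposition}

\subsection{Gaussian priors}

Fix $\alpha>0$ and $r>d/2$, and put $K=T^{1/(2\alpha+d)}$. Let $\Pi$ be the centred Gaussian measure with reproducing kernel Hilbert space
\begin{equation}\label{matern}
\H=\dot H^{r+1},\qquad \|f\|_\H^2=TK^{-2r}\|f\|_{H^{r+1}}^2 .
\end{equation}
The choice $r=\alpha+d/2$ gives the \emph{non-rescaled} periodic Mat\'ern prior, under which $\nabla B$ has regularity $\alpha$. The choice $r=\alpha=s$ gives the rescaled prior of \cite{GR25}. Draws lie in $\dot C^1$. If they are not in $C^2$, the stochastic integral in $\ell_T$ is defined by termwise integration of the series expansion of the prior.

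For $u\in\dot H^1$ let $Qu\in\H$ minimise $f\mapsto\|u-f\|_L^2+T^{-1}\|f\|_\H^2$. For $d\ge3$ put
\[
\theta=1-\frac{d-2}{2r}\in(0,1),\qquad c_*=\frac1{(2\pi)^d}\int_{\R^d}\frac{dy}{|y|^2+|y|^{2r+2}} .
\]

\begin{theorem}\label{thm:gauss}
Let $\Pi$ be given by \eqref{matern} and let $B_0\in\dot C^2\cap H^{\beta+1}$ with $\beta>(d/2-1)_+$. Write $\bar\beta=\min(\beta,r)$.
\begin{itemize}
\item[(i)] A posterior draw satisfies $\|\nabla(B-B_0)\|_2=O_P(K^{-\bar\beta}+K^{-\alpha})$.
\item[(ii)] For every $\psi\in\dot H^{-1}$, the posterior of $\Psi(B)=\ip\psi B$ is normal with variance $(\sigma^2+o_P(1))/T$ and mean
\begin{equation}\label{mean}
\hat\Psi_T-\ip\psi{B_0-QB_0}-\big(c_*\ip\psi{\mu^{-\theta}}+o_P(1)\big)\frac{K^{d-2}}T+o_P(T^{-1/2}),
\end{equation}
where the third term is omitted if $d\le2$.
\item[(iii)] Let $\alpha>d/2-2$. Let $\Psi$ have quadratic remainder and $\psi\in\dot H^{q-1}$, where $0\le q\le\beta+1$, $q<r$ and $q+\bar\beta\ge\alpha+d/2$. Then the BvM theorem holds for $\Psi$.
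\item[(iv)] Let $\alpha\le d/2-2$, $r=\alpha+d/2$ and $\beta\ge r$. Then the BvM theorem fails for every linear functional with $\ip\psi{\mu^{-\theta}}\ne0$.
\end{itemize}
\end{theorem}

The second bias in \eqref{mean} is, to first order, minus $\psi$ applied to the pointwise posterior variance of $B$. Informally, the occupation measure is an almost unbiased observation of $\mu$, while $B_0=\frac12\log\mu+\mathrm{const}$ is a nonlinear function of $\mu$.

\begin{example}[The exact threshold]
Take the non-rescaled prior and $0\ne B_0\in\dot C^2\cap H^{r+1}$. Then $\mu^{-\theta}$ is not constant. By (iii) with $q=0$ and by (iv), the BvM theorem holds for all $\psi\in\dot H^{-1}$ if and only if $\alpha>d/2-2$. If $\alpha<d/2-2$, the coverage of central credible intervals for some Fourier coefficient of $B_0$ tends to zero.
\end{example}

\begin{example}[Matched smoothness]
For the non-rescaled prior with $\alpha=\beta$, part (i) gives the rate $T^{-\beta/(2\beta+d)}$. Part (iii) with $q=d/2$ covers all $\psi\in\dot H^{d/2-1}$, endpoint included. In particular it covers the entropy and the power functionals listed above, for every $\beta>(d/2-1)_+$. The same conclusions hold for the rescaled prior whenever $\beta=s>d/2$.
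\end{example}

\begin{example}[Invariant probabilities]
For a Borel set $A$, the functional $\mu_B(A)$ has $\psi=2\mu(1_A-\mu(A))\in\dot L^2$. Part (iii) with $q=(r-\beta)_+$ gives its BvM theorem under the non-rescaled prior whenever $(d/2-2)_+<\alpha\le\beta+1-d/2$, in any dimension. In \cite{GR25} this was obtained for sets of finite perimeter and $d\le2$.
\end{example}

\subsection{Besov-Laplace priors}

Let $(\Phi_{lj})$ be a sufficiently regular periodised Daubechies wavelet basis of $\dot L^2$. Let $V_J$ be spanned by the constants and the wavelets of levels $0\le l<J$, and let $P_J$ be the $L^2$-projection onto $V_J$. Fix $s>0$ and take $2^J\simeq T^{1/(2s+d)}$. We consider priors $B=\sum_{l<J}\sum_jB_{lj}\Phi_{lj}$ with independent coefficients such that, for some $\kappa>0$,
\begin{equation}\label{lip}
\text{the log-density of $B_{lj}$ is Lipschitz on $\R$ with constant at most } C\sqrt T\,2^{l}\,2^{-\kappa(J-l)} .
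\end{equation}
The non-rescaled Besov-Laplace prior has $B_{lj}=2^{-l(s+1+d/2)}g_{lj}$ with standard Laplace variables $g_{lj}$, and satisfies \eqref{lip} with $\kappa=s+d/2$. The $g_{lj}$ may also be Student or Cauchy variables. The rescaled prior of \cite{GR25} has $B_{lj}=T^{-d/(2s+d)}2^{-l(s+1-d/2)}g_{lj}$, and satisfies \eqref{lip} with $\kappa=s-d/2$ when $s>d/2$.

\begin{theorem}\label{thm:laplace}
Let $\Pi$ satisfy \eqref{lip}. Let $\Psi$ have quadratic remainder and $\psi_L\in C^{1+q}$ for some $q>d/2$. The BvM theorem holds for $\Psi$ in each of the following cases:
\begin{itemize}
\item[(a)] $s>(d/2-1)_+$ and $B_0\in\dot C^2\cap H^{s+1}$;
\item[(b)] $\max(1,d/2-2)<s\le d/2-1$ and $B_0\in\dot C^{s+1}$.
\end{itemize}
\end{theorem}

By Schauder estimates, the condition on $\psi_L$ holds if $\psi,\nabla B_0\in C^t$ for some $t>(d/2-1)_+$. Hence (a) contains \cite[Theorem 3]{GR25}. The two cases use alternatives (A) and (B) of Theorem \ref{thm:general} respectively.

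\section{Discussion}

The rate $T^{-1/4}$ in $L^2$, or equivalently the prior regularity $d/2-2$, is the boundary for plug-in inference in this model. For Mat\'ern priors the threshold is exact in every dimension. The restriction $d\ge9$ in Proposition \ref{prop:sharp} arises only in checking that the counterexample is bounded in $C^2$.

Some questions remain. We do not know whether the $C^2$ bound in (B) can be dropped for general priors, although Theorem \ref{thm:gauss} does not need it. We have not shown that the thresholds in Theorem \ref{thm:laplace} are necessary for Laplace priors. Finally, as in \cite{GR25}, the priors in our applications do not adapt to unknown smoothness.

\section{Proofs}

We regard $X$ as a process on $\T^d$ and write $f^\circ=f-\mu(f)$. The generator $L=\frac12\Delta+\nabla B_0\cdot\nabla$ satisfies $\ip fg_L=-2\mu(fLg)$. Its semigroup $P_t$ has a symmetric density $p_t$ with respect to $\mu$. By Gaussian heat kernel bounds \cite{Ar} and the spectral gap,
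\begin{equation}\label{heat}
p_t\le Ct^{-d/2}\quad(t\le1),\qquad C^{-1}\le p_t\le C,\quad |p_t-1|\le Ce^{-ct}\quad(t\ge1).
\end{equation}
The solution of $-L\chi=f^\circ$ with $\mu(\chi)=0$ satisfies \cite{GT}
\begin{equation}\label{poisson}
\|\chi\|_L\lesssim\|f\|_{H^{-1}},\qquad \|\chi\|_{W^{2,p}}\lesssim\|f\|_p\quad(1<p<\infty).
\end{equation}
For the stationary process, the spectral theorem gives $E(\int_0^tf^\circ(X_s)ds)^2\le2t\mu(f^\circ\chi)=t\|\chi\|_L^2$. Hence
\begin{equation}\label{var}
E\Big|\int_{t_1}^{t_2}f^\circ(X_s)\,ds\Big|^2\lesssim(t_2-t_1)\|f\|_{H^{-1}}^2 .
\end{equation}
By \eqref{heat}, this also holds when $X_0=x_0$ and $t_1\ge1$.

\subsection{Proof of Theorem \ref{thm:general}: general priors}

The main step is the following bound, which holds for an arbitrary prior.

\begin{proposition}\label{prop:cavity}
Fix $C_0$. Let $T\ge2$, $0<\nu\le1$ and $\|\gamma\|_{C^2}\le C_0$. Let $\Pi$ be any prior under which $h=B-B_0$ satisfies $\|h\|_{C^2}\le C_0$ and $\|h\|_2\le\nu$ almost surely. Then a posterior draw satisfies
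\[
T\,D(h,\gamma)=O_P\big(1+T\nu^2+\sqrt{T\nu}\big),
\]
uniformly in $T,\nu,\gamma$ and $\Pi$.
\end{proposition}

\begin{proof}
We view $\Pi$ as the law of $h$. By It\^o's formula, a time interval $I=[t_1,t_2]$ contributes
\[
U_I(h)=h(X_{t_2})-h(X_{t_1})-\int_I\big(Lh+\tfrac12|\nabla h|^2\big)(X_s)\,ds
\]
to \eqref{lan}. This is bounded by a constant if $|I|\le1$. Discarding $[0,1]$ and $[\lfloor T\rfloor,T]$ therefore changes posterior probabilities by a bounded factor, and changes $TD(h,\gamma)$ by $O(1)$. The remaining path has a bounded density with respect to the stationary law. So we may assume that $(X_s)_{s\in\R}$ is stationary and is observed on $[0,n]$, with $n$ an integer.

\emph{Step 1: blocks.} Put $g_h=\nabla h\cdot\nabla\gamma$ and $I_j=[j-1,j]$. For $t\in[-1,1]$ and $1\le j\le n$ define
\[
N_j(h)=\int_{I_j}g_h^\circ(X_s)\,ds,\qquad H_j(h)=U_{I_j}(h)+tN_j(h),
\]
and put $H_j=0$ for other $j$. Then $nD(h,\gamma)=\sum_jN_j(h)$. Integration by parts gives $\|g_h\|_{H^{-1}}\lesssim\|h\|_2$, and also
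\[
\|\partial_ih\|_4^4=-3\int h(\partial_ih)^2\partial_i^2h\le3C_0\nu\|\partial_ih\|_4^2 .
\]
Thus $\|\nabla h\|_4^2\lesssim\nu$. By \eqref{var} and Burkholder's inequality, uniformly in $h$ and $t$,
\begin{equation}\label{blocks}
|H_j|\le C,\qquad EH_j(h)^4\lesssim\nu^2,\qquad EN_j(h)^2\lesssim\nu^2 .
\end{equation}
Define $F(t)=\log\Pi(e^{\sum_jH_j})$. For $\Lambda\subset\Z$ let $\pi^\Lambda$ be the probability measure proportional to $\exp(\sum_{j\notin\Lambda}H_j)\,d\Pi$, and put $\pi=\pi^\emptyset$. Then $F'(t)=\sum_i\pi(N_i)$, and $\pi$ is the posterior when $t=0$. We shall prove
\begin{equation}\label{goal}
|E\pi(N_i)|\lesssim\nu^2\quad(1\le i\le n),\qquad \operatorname{Var}F(t)\lesssim n\nu .
\end{equation}
These bounds give $E|F(\pm1)-F(0)|\lesssim n\nu^2+\sqrt{n\nu}$. The posterior expectation of $\exp(\pm\sum_jN_j)$ is $\exp(F(\pm1)-F(0))$, so the proposition then follows from Markov's inequality.

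We use two facts. First, let $Y$ depend only on the path on $[t_1,t_2]$, and let $\Gcal$ be generated by the path outside $(t_1-k,t_2+k)$, where $k\ge1$. Given $\Gcal$, the path on $[t_1,t_2]$ has density
\[
p_k(X_{t_1-k},X_{t_1})\,p_k(X_{t_2},X_{t_2+k})\,/\,p_{t_2-t_1+2k}(X_{t_1-k},X_{t_2+k})
\]
with respect to its unconditional law. By \eqref{heat},
\begin{equation}\label{mix}
|E[Y|\Gcal]-EY|\le Ce^{-ck}E|Y| .
\end{equation}
Second, if $Y(h)$ depends only on $h$ and the path on one block $I_j$, then for every $\Lambda$
\begin{equation}\label{oneblock}
E\pi^\Lambda(|Y|)\lesssim\sup_hE|Y(h)| .
\end{equation}
Indeed, $\pi^\Lambda\le C\pi^{\Lambda\cup\{j-1,j,j+1\}}$. The latter measure depends only on the path outside $(j-2,j+1)$, so \eqref{mix} applies to $|Y(h)|$.

\emph{Step 2: removing blocks.} Fix $i$. For $k\ge0$ let $\Gcal_k$ be generated by the path outside $(i-1-k,i+k)$, and put
\[
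\pi_k=\pi^{\{j:|j-i|\le k\}},\qquad S_k=\sum_{|j-i|=k}H_j,\qquad A_k=E[N_i|\Gcal_k].
\]
Let $\pi_{-1}=\pi$ and $A_{-1}=N_i$. The measure $\pi_k$ is $\Gcal_k$-measurable, and equals $\Pi$ for $k\ge n$. Since $S_k$ is bounded,
\begin{equation}\label{taylor}
\frac{d\pi_{k-1}}{d\pi_k}=\frac{e^{S_k}}{\pi_k(e^{S_k})}=1+S_k-\pi_k(S_k)+O\big(S_k^2+\pi_k(S_k^2)\big).
\end{equation}
For a random function $Y(h,h')$ write $\|Y\|_{p,l}=(E\pi_l^{\otimes2}(|Y|^p))^{1/p}$. For all $k\ge0$ and $l\ge-1$,
\begin{equation}\label{moments}
\|S_k\|_{4,l}\lesssim\nu^{1/2},\qquad \|A_{k-1}\|_{2,l}\lesssim e^{-ck}\nu .
\end{equation}
For $S_k$, $A_{-1}$ and $A_0$ this follows from \eqref{blocks} and \eqref{oneblock}, because $A_0$ is a function of $h,X_{i-1},X_i$. For $k\ge1$, \eqref{mix} gives $|A_k|\lesssim e^{-ck}\nu$ pointwise.

Since $E\pi_k(A_{k-1})=E\pi_k(A_k)$, and this vanishes for $k\ge n$, telescoping gives
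\[
E\pi(N_i)=\sum_{k\ge0}E\big[\pi_{k-1}(A_{k-1})-\pi_k(A_{k-1})\big].
\]
Insert \eqref{taylor} and bound its remainder by Cauchy--Schwarz and \eqref{moments}. Writing a covariance in terms of two independent draws, we obtain
\begin{equation}\label{step2}
E\pi(N_i)=\sum_{k\ge0}E\pi_k^{\otimes2}(Y_k)+O(\nu^2),
\end{equation}
where $Y_k(h,h')=\frac12(A_{k-1}(h)-A_{k-1}(h'))(S_k(h)-S_k(h'))$.

\emph{Step 3: decoupling.} Let $y_k(h,h')=EY_k(h,h')$. By H\"older's inequality, both $\|Y_k\|_{4/3,l}$ and $\sup_{h,h'}E|Y_k(h,h')|$ are $O(e^{-ck}\nu^{3/2})$. By \eqref{taylor} and \eqref{moments}, any $Y$ satisfies
\begin{equation}\label{onestep}
E|\pi_{l-1}^{\otimes2}(Y)-\pi_l^{\otimes2}(Y)|\lesssim\nu^{1/2}\|Y\|_{4/3,l}.
\end{equation}
For $l>k$ put $Y_{k,l}=E[Y_k|\Gcal_l]-y_k$. As $Y_k$ depends only on the path on $[i-1-k,i+k]$, \eqref{mix} gives $|Y_{k,l}|\lesssim e^{-cl}\nu^{3/2}$. Telescoping as in Step 2,
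\[
E\pi_{k+1}^{\otimes2}(Y_k-y_k)=\sum_{l>k+1}E\big[\pi_{l-1}^{\otimes2}(Y_{k,l-1})-\pi_l^{\otimes2}(Y_{k,l-1})\big]=O(e^{-ck}\nu^2).
\]
Now apply \eqref{onestep} once to $Y_k$, to pass from $\pi_k$ to $\pi_{k+1}$, and $k+2$ times to $y_k$, to pass from $\pi_{k+1}$ to $\pi$. This gives $E\pi_k^{\otimes2}(Y_k)=E\pi^{\otimes2}(y_k)+O((k+2)e^{-ck}\nu^2)$. By \eqref{step2}, the first bound in \eqref{goal} follows if $\sum_ky_k(h,h')=O(\nu^2)$ uniformly in $h,h'$.

\emph{Step 4: the cancellation.} Put $u=h-h'$. For $k\ge1$ the variable $S_k$ is $\Gcal_{k-1}$-measurable, so
\[
2\sum_ky_k=\sum_{j=1}^nE\big[N_i(u)(H_j(h)-H_j(h'))\big]=E[N_i(u)M_n(u)]+\sum_{j=1}^nE[N_i(u)R_j],
\]
where $R_j=tN_j(u)-\frac12\int_{I_j}(|\nabla h|^2-|\nabla h'|^2)(X_s)ds$. We have $ER_j^2\lesssim\nu^2$. By \eqref{mix}, the $j$th term of the last sum is $O(e^{-c|i-j|}\nu^2)$.

For the first term use $M_s(u)=u(X_s)-u(X_0)-\int_0^sLu(X_v)dv$, the martingale property and reversibility. For $s\le n$ they give
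\[
E[g_u^\circ(X_s)M_n(u)]=E[g_u^\circ(X_s)M_s(u)]=2\mu(g_u^\circ u)-2\mu(g_u^\circ P_su).
\]
By the spectral theorem, $|\mu(g_u^\circ P_su)|\lesssim\|g_u\|_{H^{-1}}\|P_su\|_L\lesssim s^{-1/2}\nu^2$. In the other term the derivative can be moved off $u$ altogether:
\[
2\mu(g_u^\circ u)=\ip{u^2}\gamma_L-2\mu(u)\ip u\gamma_L=-2\mu(u^2L\gamma)+4\mu(u)\mu(uL\gamma)=O(\nu^2).
\]
Integrating over $s\in I_i$ proves the first bound in \eqref{goal}.

\emph{Step 5: fluctuations.} Let $\Fcal_i=\sigma(X_s:0\le s\le i)$, with $\Fcal_{-1}$ trivial. For $0\le i\le n$,
\[
F(t)=\log\Pi\big(e^{\sum_{j<i}H_j}\big)+\sum_{k\ge0}\Delta_k,\qquad \Delta_k=\log\pi^{\{i,\dots,i+k\}}(e^{H_{i+k}}).
\]
The first term is $\Fcal_{i-1}$-measurable. Also $|\Delta_k|\lesssim\pi^{\{i,\dots,i+k\}}(|H_{i+k}|)$, so $E\Delta_k^2\lesssim\nu$ by \eqref{oneblock}. The variable $\Delta_k$ depends only on $\Fcal_{i-1}$ and the path after time $i+k-1$. For $k\ge2$, \eqref{heat} therefore gives
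\[
|E[\Delta_k|\Fcal_i]-E[\Delta_k|\Fcal_{i-1}]|\lesssim e^{-ck}E[|\Delta_k|\,|\Fcal_{i-1}].
\]
Summing over $k$, each martingale difference $E[F(t)|\Fcal_i]-E[F(t)|\Fcal_{i-1}]$ has second moment $O(\nu)$. This proves the second bound in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Conditioning the prior on $\Dcal_T$ changes the posterior by $o_P(1)$ in total variation, so we may assume $\Pi(\Dcal_T)=1$. Put $h=B-B_0$ and $Z_\gamma=\sqrt T\ip h\gamma_T-M_T(\gamma)/\sqrt T$. From \eqref{lan} we get the identity
\begin{equation}\label{identity}
uZ_\gamma+\ell_T(B)=\tfrac{u^2}2\|\gamma\|_T^2+\ell_T(B-u\gamma/\sqrt T).
\end{equation}
By \eqref{shift} and Lemma \ref{lem:centre} below, the posterior Laplace transform of $Z_{\gamma_T}$ tends in probability to $e^{u^2\sigma^2/2}$ for $u$ near zero. This implies that its posterior law converges weakly to $N(0,\sigma^2)$ in probability \cite[Supplement, Lemma 1]{CR15}. By \eqref{linear} and Lemma \ref{lem:centre},
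\[
\sqrt T(\Psi(B)-\hat\Psi_T)=Z_{\gamma_T}-\sqrt T\,D(h,\gamma_T)+o_P(1).
\]
Under (B), $\sqrt TD(h,\gamma_T)=o_P(1)$ by Proposition \ref{prop:cavity}. Under (A), the same follows from Lemma \ref{lem:fixed} below with $u=\gamma_T$ and $\lambda(|k|)=\langle k\rangle^{2-2\tau}$, for which $\omega<\infty$.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:centre}
If $\gamma_T\to\psi_L$ in $H^1$ and $\|\nabla\gamma_T\|_\infty=o(\sqrt T)$, then $\|\gamma_T\|_T^2=\sigma^2+o_P(1)$ and $M_T(\gamma_T)/T=\hat\Psi_T-\Psi(B_0)+o_P(T^{-1/2})$.
\end{lemma}
\begin{proof}
We have $T^{-1}\int_0^1|\nabla\gamma_T(X_t)|^2dt=o(1)$. By \eqref{heat}, $T^{-1}E\int_1^T|\nabla(\gamma_T-\psi_L)(X_t)|^2dt\to0$. Now apply the ergodic theorem to $|\nabla\psi_L|^2\in L^1(\mu)$, and It\^o's isometry.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\lambda$ be positive and non-increasing. Put $\omega=\sum_k\lambda(|k|)\langle k\rangle^{-2}$ and $\|f\|_\lambda^2=\sum_{k\ne0}|k|^2|f_k|^2/\lambda(|k|)$. For non-random $u\in C^1$,
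\begin{equation}\label{hs}
\sum_{k\ne0}\lambda(|k|)|k|^{-2}\|\nabla e_k\cdot\nabla u\|_{H^{-1}}^2\lesssim\omega\|\nabla u\|_2^2 .
\end{equation}
Moreover there is a random variable $Y$ with $EY^2\lesssim\omega\|\nabla u\|_2^2/T$ such that
\[
|D(f,u)|\le Y\|f\|_\lambda+2\|\nabla f\|_\infty\|\nabla u\|_\infty/T\qquad\text{for all }f\in C^1 .
\]
\end{lemma}
\begin{proof}
The left side of \eqref{hs} is at most $C\sum_l|l|^2|u_l|^2\sum_k\lambda(|k|)\langle k+l\rangle^{-2}$. According as $|k+l|\ge|k|$ or not, the inner summand is at most $\lambda(|k|)\langle k\rangle^{-2}$ or $\lambda(|k+l|)\langle k+l\rangle^{-2}$. So the inner sum is at most $2\omega$. Next let
\[
Y^2=\sum_{k\ne0}\frac{\lambda(|k|)}{|k|^2}\Big|\frac1T\int_1^T(\nabla e_k\cdot\nabla u)^\circ(X_t)\,dt\Big|^2 .
\]
Its mean is bounded by \eqref{var} and \eqref{hs}. Bound the contribution of $[0,1]$ to $D(f,u)$ by supremum norms. Bound that of $[1,T]$ by Cauchy--Schwarz, applied to the Fej\'er means of $f$, which converge in $C^1$.
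\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $p>\max(1,d/2)$, let $f$ be bounded and let $x\ge1$. With probability at least $1-Ce^{-x}$,
\[
|\hat\mu_T(f^\circ)|\le C\sqrt{\|f\|_1\|f\|_p\,x/T}+C\|f\|_p\,x/T .
\]
\end{lemma}
\begin{proof}
For the stationary process we use the Feynman--Kac bound (see \cite{Wu})
\[
\log Ee^{z\int_0^tf^\circ(X_s)ds}\le t\sup\big\{z\mu(f^\circ u^2)-\tfrac12\|u\|_L^2:\mu(u^2)=1\big\}.
\]
The H\"older and Sobolev inequalities give $\mu(|f|(u^\circ)^2)\lesssim\|f\|_p\|u\|_L^2$. Since $|\mu(u)|\le1$,
\[
|\mu(f^\circ u^2)|\le2|\mu(fu^\circ)|+|\mu(f^\circ(u^\circ)^2)|\lesssim\sqrt{\|f\|_1\|f\|_p}\,\|u\|_L+\|f\|_p\|u\|_L^2 .
\]
So the supremum is at most $Cz^2\|f\|_1\|f\|_p$ for $|z|\le c/\|f\|_p$. Chernoff's bound and \eqref{heat} now control the integral over $[1,T]$. By \eqref{heat} again, $\sup_{y}E_y\int_0^1|f(X_s)|ds\lesssim\|f\|_p$. Khasminskii's lemma then gives $E\exp(c\int_0^1|f(X_s)|ds/\|f\|_p)\le2$, which controls the integral over $[0,1]$.
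\end{proof}

From now on $r>d/2$, $\alpha>0$, $K\simeq T^{1/(2\alpha+d)}$ and $\lambda(|k|)=(1+|k|/K)^{-2r}$. Then $\omega$ has order $1$, $\log K$ or $K^{d-2}$ according as $d=1$, $d=2$ or $d\ge3$. Put
\[
\eps_T=\sqrt{K^d/T}\simeq K^{-\alpha},\qquad \nu_T=\sqrt{\omega/T},\qquad \delta_T=T^\eta\nu_T ,
\]
where $\eta>0$ is fixed and as small as needed. Note that $\delta_T\to0$, and that $\nu_T$ is smaller than $T^{-1/4}$ by a power of $T$ when $\alpha>d/2-2$. For $f\in\dot H^{r+1}$, Cauchy--Schwarz and interpolation give
\begin{equation}\label{embed}
\|f\|_\infty\lesssim\sqrt\omega\,\|f\|_\lambda,\qquad \|\nabla f\|_p\lesssim K^{d/2-d/p}\|f\|_\lambda\quad(2\le p\le\infty).
\end{equation}
Let $\Vcal_N$ be the de la Vall\'ee Poussin kernel. Its Fourier coefficients equal $1$ for $|k|_\infty\le N$ and $0$ for $|k|_\infty\ge2N$, and $\|\Vcal_N\|_p\lesssim N^{d/p'}$.

\begin{lemma}\label{lem:gram}
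On an event $\Omega_T$ of probability tending to one, $|D(f,g)|\lesssim\delta_T\|f\|_\lambda\|g\|_\lambda$ for all $f,g\in\dot H^{r+1}$.
\end{lemma}
\begin{proof}
Put $N_j=2^j\lceil K\rceil$ and $b_j=2^{jd/2}\delta_T$ for $j\ge0$. Apply Lemma \ref{lem:bernstein} to translates of $\Vcal_{2N_j}$, with $p$ close to $\max(1,d/2)$ and $x=C\log(TN_j)$. The supremum of a trigonometric polynomial of degree $4N_j$ is comparable to its maximum on a grid of $O(N_j^d)$ points. A union bound thus gives, with probability tending to one,
\[
\|\Vcal_{2N_j}*(\hat\mu_T-\mu)\|_\infty\lesssim b_j+b_j^2\qquad\text{for all }j\ge0 .
\]
Let $f^i,g^j$ be trigonometric polynomials of degrees at most $N_i,N_j$, with $i\le j$ and $\|\nabla f^i\|_2=\|\nabla g^j\|_2=1$. The display gives $|D(f^i,g^j)|\lesssim b_j+b_j^2$, as well as $\|f^i\|_T\lesssim1+b_i$ and $\|g^j\|_T\lesssim1+b_j$. Use the first bound if $b_j\le1$, and Cauchy--Schwarz otherwise. In both cases $|D(f^i,g^j)|\lesssim\delta_T2^{(i+j)d/2}$. Finally split $f$ and $g$ into Fourier blocks at the frequencies $N_j$. The $j$th block of $f$ has $H^1$ norm $O(2^{-jr}\|f\|_\lambda)$, and the resulting double series converges because $r>d/2$.
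\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}: Gaussian priors}

On $\H$ define
\[
a(f,g)=\ip fg_L+T^{-1}\ip fg_\H,\qquad \hat a=a+D,\qquad \|f\|_a^2=a(f,f)\simeq\|f\|_\lambda^2 .
\]
On $\Omega_T$ we have $\hat a(f,f)=(1+O(\delta_T))a(f,f)$. Let $(\phi_n)$ be an $a$-orthonormal basis. For a linear functional $\ell$, the sum $\sum_n\ell(\phi_n)^2$ is its squared dual norm. Thus \eqref{embed} gives
\[
v:=\sum_n\phi_n^2\lesssim\omega,\qquad \sum_n|\nabla\phi_n|^2\lesssim K^d .
\]
Consequently $w=T^{-1}\sum_nM_T(\phi_n)\phi_n$ belongs to $\H$, satisfies $a(w,f)=M_T(f)/T$, and has $\|w\|_a=O_P(\eps_T)$.

\begin{lemma}\label{lem:quad}
If $\gamma\in\H$ is non-random and $\|\gamma\|_a=O(1)$, then
\[
D(w,\gamma)=T^{-1}\ip v\gamma_L+o_P(T^{-1/2}+\nu_T^2).
\]
\end{lemma}
\begin{proof}
For $f\in\H$ let $\chi[f]$ solve $-L\chi=(\nabla f\cdot\nabla\gamma)^\circ$ with $\mu(\chi)=0$. The right side is H\"older continuous, so $\chi[f]\in C^2$. By \eqref{embed}, $\|\nabla f\cdot\nabla\gamma\|_p\lesssim K^{d/p'}\|f\|_a$. Use \eqref{poisson} and Sobolev embedding, first with $p$ just above $\max(1,d/2)$ and then with $p>d$. This gives
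\[
\|\chi[f]\|_\infty\lesssim T^\eta\omega\|f\|_a,\qquad \|\nabla\chi[f]\|_\infty\lesssim K^d\|f\|_a .
\]
Put $\chi_n=\chi[\phi_n]$, $\Theta=\sum_n|\nabla\chi_n|^2$ and $\Xi=\sum_n\nabla\phi_n\cdot\nabla\chi_n$. Then $\Theta\lesssim K^{2d}$ and $\Xi^2\lesssim K^d\Theta$. The Hilbert--Schmidt bound \eqref{hs} and \eqref{poisson} give $\mu(\Theta)\lesssim\omega$.

Consider the $\ell^2$-valued martingales $\xi_t=(M_t(\phi_n))_n$ and $\zeta_t=(M_t(\chi_n))_n$. By It\^o's formula,
\begin{align*}
D(w,\gamma)&=T^{-1}\big(\chi[w](X_0)-\chi[w](X_T)\big)+T^{-2}\xi_T\cdot\zeta_T,\\
\xi_T\cdot\zeta_T&=\int_0^T\Xi(X_t)\,dt+\int_0^T\xi_t\cdot d\zeta_t+\int_0^T\zeta_t\cdot d\xi_t .
\end{align*}
The boundary term is $O_P(T^\eta\eps_T\nu_T^2)=o_P(\nu_T^2)$. Below we repeatedly use $\omega\lesssim K^d\le T^{1-c}$. By \eqref{var},
\[
\int_0^T\Xi(X_t)\,dt-T\mu(\Xi)=O_P\big(K^{3d/2}+\sqrt{TK^d\omega}\big)=o_P(T^{3/2}).
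\]
The second moments of the two stochastic integrals are the integrals over $[0,T]$ of
\[
E\Big|\sum_n\xi_{t,n}\nabla\chi_n(X_t)\Big|^2\qquad\text{and}\qquad E\Big|\sum_n\zeta_{t,n}\nabla\phi_n(X_t)\Big|^2 .
\]
For $t\le2$ both are $O(K^{3d})=o(T^3)$. For $t>2$, split each martingale into its value at time $t-1$ and its subsequent increment.

Given the path up to $t-1$, the variable $X_t$ has a bounded density. Also $EM_{t-1}(f)^2\lesssim(K^d+T)\|f\|_a^2$ for non-random $f$. So $\xi_{t-1}$ contributes $O(T\mu(\Theta))=O(T\omega)$, and $\zeta_{t-1}$ contributes $O(E|\zeta_{t-1}|^2)=O(K^{2d}+T\omega)$. The increment of $\zeta$ contributes $O(K^d\omega)$. By the H\"older and Burkholder inequalities, the increment of $\xi$ contributes $O(K^d\|\Theta\|_p)$ for any $p>1$, and $\|\Theta\|_p\lesssim T^\eta\omega$ for $p$ close to one. All four contributions are $o(T^2)$. Hence both stochastic integrals are $o_P(T^{3/2})$.

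Finally,
\[
\mu(\Xi)=2\sum_n\mu\big(\phi_n(\nabla\phi_n\cdot\nabla\gamma)^\circ\big)=\ip v\gamma_L-2\sum_n\mu(\phi_n)\ip{\phi_n}\gamma_L ,
\]
and the last sum is $O(1)$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:v}
We have $\|v\|_{W^{1,\infty}}\lesssim\omega$. If $d\ge3$, then $K^{2-d}v\to c_*\mu^{-\theta}$ pointwise, and hence weakly in $H^1$.
\end{lemma}
\begin{proof}
Note that $v(x)=\sup\{f(x)^2:\|f\|_a\le1\}$. The norm of $\H$ is translation invariant and $\log\mu$ is Lipschitz. So translating $f$ by $y$ changes $\|f\|_a^2$ by a factor at most $e^{C|y|}$. Therefore $\log v$ is uniformly Lipschitz, which proves the first claim.

Fix $x$, and let $a_x$ be the form $a$ with $\mu$ replaced by the constant $\mu(x)$. Let $G$ and $G_x$ represent $f\mapsto f(x)$ with respect to $a$ and $a_x$. Then $v(x)=G(x)$ and
\[
G_x=\sum_{k\ne0}\frac{e_k(\cdot-x)}{m_k},\qquad m_k=\mu(x)|2\pi k|^2+K^{-2r}\langle k\rangle^{2r+2}.
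\]
Convergence of Riemann sums and a change of scale give $K^{2-d}G_x(x)\to c_*\mu(x)^{-\theta}$.

Next, $a(G-G_x,f)=\int(\mu(x)-\mu)\nabla G_x\cdot\nabla f$, and $|\mu(y)-\mu(x)|\lesssim\sum_j|e^{2\pi i(y_j-x_j)}-1|$. Multiplication by $e^{2\pi i(y_j-x_j)}-1$ replaces the coefficients $2\pi ik/m_k$ of $\nabla G_x$ by their first differences, which are $O(\langle k\rangle^{-2}\lambda(|k|))$. Thus
\[
\|G-G_x\|_a^2\lesssim\sum_k\langle k\rangle^{-4}\lambda(|k|)^2=o(K^{d-2}).
\]
By \eqref{embed}, $|G(x)-G_x(x)|=o(K^{d-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
\emph{Approximation.} For $u\in\dot H^1$ let $\rho(u)^2$ be the minimum in the definition of $Qu$. Since $a(Qu,f)=\ip uf_L$ for $f\in\H$, the form $\ip u{u'-Qu'}_L$ is symmetric, with diagonal $\rho(u)^2$. Hence
\begin{equation}\label{cs}
|\ip u{u'-Qu'}_L|\le\rho(u)\rho(u').
\end{equation}
Also $\rho(u)^2\simeq\sum_k|k|^2|u_k|^2\min(1,|k|/K)^{2r}$. For $u\in\dot H^{q+1}$ this gives $\rho(u)\lesssim K^{-\min(q,r)}\|u\|_{H^{q+1}}$. By dominated convergence, $\rho(u)=o(K^{-q})$ if $0\le q<r$.

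Put $b=B_0-QB_0$ and $b_0=B_0-\Vcal_{\lceil K\rceil}*B_0$. Then $\|\nabla b_0\|_\infty\lesssim1$, $\|b_0\|_{H^1}\lesssim K^{-\beta}$ and $\|b-b_0\|_a\lesssim K^{-\bar\beta}$. Apply Lemma \ref{lem:fixed} to $b_0$ and Lemma \ref{lem:gram} to $b-b_0$. Since $\bar\beta>(d/2-1)_+$,
\begin{equation}\label{Db}
\sup_{\|f\|_a\le1}|D(b,f)|=O_P\big(\delta_TK^{-\bar\beta}+K^{d/2}/T\big)=o_P(T^{-1/2}).
\end{equation}

\emph{The posterior.} The log-likelihood is quadratic, so the posterior is Gaussian (compare \cite[Lemma 2.3]{GR22}). Its precision form is $T\hat a$, and its mean $\bar B\in\H$ solves $\hat a(\bar B,f)=\ip{B_0}f_T+M_T(f)/T$. Put $z=\bar B-QB_0-w$. Then $\hat a(z,f)=D(b-w,f)$, so by \eqref{Db} and Lemma \ref{lem:gram},
\begin{equation}\label{z}
\|z\|_a=o_P(T^{-1/2})+O_P(\delta_T\eps_T)=o_P(\nu_T).
\end{equation}
A posterior draw decomposes as $B-B_0=-b+w+z+w^*$, where $w^*=B-\bar B$.

For $0\le t<r+1-d/2$, the functional $\ell(f)=((1-\Delta)^{t/2}f)(x)$ has squared dual norm at most $C\omega_t$, where $\omega_t=\sum_k\langle k\rangle^{2t-2}\lambda(|k|)\lesssim K^{2t}\omega$. If $G$ is its $a$-representer, then $\ell(w)=M_T(G)/T$, and on $\Omega_T$ the martingale $M(G)$ has bracket $O(T\omega_t)$ at time $T$. The exponential martingale inequality gives $E|\ell(w)|^p1_{\Omega_T}\lesssim(\omega_t/T)^{p/2}$. The conditionally Gaussian variable $\ell(w^*)$ obeys the same bound. Integrating over $x$, for every $p<\infty$,
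\begin{equation}\label{wp}
\|(1-\Delta)^{t/2}w\|_p+\|(1-\Delta)^{t/2}w^*\|_p=O_P(\sqrt{\omega_t/T}).
\end{equation}
Taking $t=1$, for which $\omega_1\simeq K^d$, and $p=2$ proves (i).

\emph{Part (ii).} Let $\gamma=Q\psi_L$, so that $\ip\psi f=a(\gamma,f)$ on $\H$. Then $\gamma\to\psi_L$ in $H^1$ and $\|\gamma\|_a^2=\ip{\psi_L}\gamma_L\to\sigma^2$. By \eqref{embed}, $\|\nabla\gamma\|_\infty\lesssim K^{d/2}=o(\sqrt T)$. On $\Omega_T$ the posterior variance is $(1+O(\delta_T))\|\gamma\|_a^2/T$, as claimed. For the mean,
\[
\ip\psi{\bar B-B_0}=-\ip\psi b+M_T(\gamma)/T+D(b,\gamma)-D(w,\gamma)-D(z,\gamma).
\]
By \eqref{Db}, \eqref{z} and Lemma \ref{lem:gram},
\[
D(b,\gamma)-D(z,\gamma)=o_P(T^{-1/2})+O_P(\delta_T^2\eps_T)=o_P(T^{-1/2}+\nu_T^2).
\]
Now use Lemmas \ref{lem:centre}, \ref{lem:quad} and \ref{lem:v}. If $d\le2$, then $\ip v\gamma_L/T=O(\nu_T^2)=o(T^{-1/2})$. If $d\ge3$, then $K^{2-d}\ip v\gamma_L\to c_*\ip{\mu^{-\theta}}{\psi_L}_L=c_*\ip\psi{\mu^{-\theta}}$. This proves \eqref{mean}.

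\emph{Part (iii).} We first check that $\psi_L\in H^{q+1}$. We have $\Delta\psi_L=-\psi/\mu-2\nabla B_0\cdot\nabla\psi_L$. The Sobolev product rule \cite{RS} states that $H^{t_1}\cdot H^{t_2}\subset H^t$ if $t\le\min(t_1,t_2)$, $t<t_1+t_2-d/2$ and $t_1+t_2>0$. Since $1/\mu\in H^{\beta+1}$ and $\beta+1>d/2$, it gives $\psi/\mu\in H^{q-1}$. It also shows that $\nabla\psi_L\in H^t$ with $t\ge0$ implies $\nabla\psi_L\in H^{\min(q,t+c)}$, for a fixed $c>0$. Iterating from $t=0$ proves the claim.

By \eqref{cs}, $\ip\psi b=o(K^{-q-\bar\beta})=o(T^{-1/2})$. Since $\alpha>d/2-2$, part (ii) gives the BvM theorem for the linear part of $\Psi$.

It remains to bound $R(B)$. For $\varphi\in\dot L^2$ the associated direction $\varphi_L$ satisfies $\|\varphi_L\|_{H^2}\lesssim\|\varphi\|_2$. So \eqref{cs} gives $\|b\|_2\lesssim K^{-\min(1,r)-\bar\beta}$. This is $o(T^{-1/4})$, because $q\le\min(1,r)+\bar\beta$ and $q+\bar\beta\ge\alpha+d/2$. By \eqref{z} and \eqref{wp}, $\|w+z+w^*\|_2=O_P(\nu_T)=o_P(T^{-1/4})$. Further, \eqref{embed} gives $\|b\|_\infty\le\|b_0\|_\infty+C\sqrt\omega K^{-\bar\beta}\to0$ and $\|z\|_\infty=o_P(\omega/\sqrt T)=o_P(1)$. Finally, \eqref{wp} with small $t>0$ and $p>d/t$ gives $\|w+w^*\|_\infty=o_P(1)$. Hence $R(B)=o_P(T^{-1/2})$.

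\emph{Part (iv).} Here $K^{-r}=T^{-1/2}$ and $\rho(\psi_L)\to0$, so $\ip\psi b=o(T^{-1/2})$ by \eqref{cs}. On the other hand $K^{d-2}/T\ge T^{-1/2}$. By \eqref{mean}, the posterior mean is not within $o_P(T^{-1/2})$ of $\hat\Psi_T$. As the posterior is normal, the BvM theorem fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take the non-rescaled prior with $\alpha=d/2-2>1$, so that draws lie in $C^2$, $K^{d-2}=\sqrt T$ and $\nu_T\simeq T^{-1/4}$. Take $\psi=\mu^{-\theta}-\int\mu^{-\theta}$. The BvM theorem fails by Theorem \ref{thm:gauss}(iv). Let $\gamma_T=\psi_L\in C^\infty$, so that \eqref{linear} is trivial.

Since $B_0\in\H$, we have $a(b,f)=\ip{B_0}f_\H/T$, and so $\|b\|_a\lesssim T^{-1/2}$. As $r>d/2+1$, Cauchy--Schwarz gives $\|f\|_{C^2}\lesssim K^{d/2+1}\|f\|_a$. By \eqref{z},
\[
\|z-b\|_{C^2}=O_P(T^\eta K^{4-d/2})=o_P(1).
\]
By \eqref{wp} with $t$ slightly above $2$ and $p$ large, $\|w+w^*\|_{C^2}=O_P(T^\eta K^{1-\alpha})=o_P(1)$. Also $\|B-B_0\|_2=O_P(T^{-1/4})$. Therefore the set
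\[
\Dcal_T=\{B:\|B-B_0\|_{C^2}\le1,\ \|B-B_0\|_2\le m_TT^{-1/4}\}
\]
and its translate by $-u\psi_L/\sqrt T$ both have posterior probability tending to one. On the translate, the Cameron--Martin density of the shift is $\exp(O(T^{-1/2}))$, because $|\ip B{\psi_L}_\H|\le\|B\|_2\|\psi_L\|_{H^{2r+2}}$. This proves \eqref{shift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:laplace}: Besov-Laplace priors}

Take $K=2^J$, $\alpha=s$ and any fixed $r>d/2$. We use the standard direct and inverse estimates for wavelet spaces \cite[Section 4.3]{GN}. In particular $\|v\|_\lambda\simeq\|v\|_{H^1}$ on $\dot V_J$. Put
\[
h=B-B_0,\qquad b=B_0-P_JB_0,\qquad u=h+b\in\dot V_J,\qquad \tilde\eps_T=T^\eta\eps_T .
\]
All random bounds below hold with joint probability tending to one.

\emph{Step 1: wavelet coefficients.} Let $v\in\dot V_J$ and $t\in\R$. By \eqref{lip}, a shift by $tv/\sqrt T$ changes the prior density by a factor at most $e^{C|t||v|_*}$, where $|v|_*=\sum_{l,j}2^l2^{-\kappa(J-l)}|v_{lj}|$. For $v=2^{-l}\Phi_{lj}$ we have $|v|_*\le1$, and $\|v\|_T\lesssim1$ on $\Omega_T$. By \eqref{identity}, the posterior expectation of $e^{tZ_v}$ is then at most $e^{Ct^2+C|t|}$. On $\Omega_T$ the variable $M_T(v)/\sqrt T$ has sub-Gaussian tails as well. A union bound gives $|\ip h{\Phi_{lj}}_T|\lesssim2^l\sqrt{\log T/T}$ for all $l<J$ and all $j$.

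Now $\sum_{l,j}2^l|v_{lj}|$ is bounded by a multiple of $K^{d/2}\|\nabla v\|_1$, and also of $\sqrt\omega\|v\|_{H^2}$. Hence
\begin{equation}\label{score}
|\ip hv_T|\lesssim\min\big(\tilde\eps_T\|\nabla v\|_1,\ \delta_T\|v\|_{H^2}\big),\qquad v\in\dot V_J .
\end{equation}

\emph{Step 2: rates in $H^1$ and $L^2$.} We have $\|b\|_{H^1}\lesssim\eps_T$ and $\|\nabla b\|_\infty\lesssim1$. So Lemma \ref{lem:fixed} gives $|D(b,v)|\lesssim\delta_T\eps_T\|v\|_{H^1}$ on $\dot V_J$. By Lemma \ref{lem:gram} and \eqref{score},
\[
\|u\|_L^2\lesssim\|u\|_T^2=\ip hu_T+\ip bu_L+D(b,u)\lesssim\tilde\eps_T\|u\|_L .
\]
Thus $\|u\|_{H^1}+\|h\|_{H^1}\lesssim\tilde\eps_T$. Let $z\in\dot H^2$ solve $\ip z\cdot_L=\ip h\cdot$, so that $\|z\|_{H^2}\lesssim\|h\|_2$. Then
\[
\|h\|_2^2=\ip h{z-P_Jz}_L+\ip h{P_Jz}_T-D(u-b,P_Jz)\lesssim(\tilde\eps_T/K+\delta_T)\|h\|_2 .
\]
Since $\eps_T/K\lesssim\nu_T$ and $s>d/2-2$, we get $\|h\|_2\lesssim\delta_T=o(T^{-1/4})$.

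\emph{Step 3: rate in $W^{1,p}$ in case (b).} Divide $\T^d$ into cubes $A$ of side $1/K$. After translation and dilation, the restrictions to $A$ of first derivatives of elements of $V_J$ lie in a fixed finite-dimensional space of bounded functions. Apply Lemma \ref{lem:bernstein} to $K^d1_A$, and to $K^d1_A$ times products of two basis elements of this space. A union bound and equivalence of norms give, for all $A$ and all $v,v'\in V_J$,
\[
\hat\mu_T(A)\lesssim K^{-d},\qquad \Big|\int_A\nabla v\cdot\nabla v'\,d(\hat\mu_T-\mu)\Big|\lesssim\delta_T\|\nabla v\|_{L^p(A)}\|\nabla v'\|_{L^{p'}(A)} .
\]
Hence $|D(u,v)|\lesssim\delta_T\|\nabla u\|_p\|\nabla v\|_{p'}$ and $\hat\mu_T(|\nabla v|)\lesssim\|\nabla v\|_1$. In case (b) we have $\|\nabla b\|_\infty\lesssim\eps_T$. By \eqref{score},
\[
\ip uv_L=\ip hv_T+\ip bv_T-D(u,v)\lesssim(\tilde\eps_T+\delta_T\|\nabla u\|_p)\|\nabla v\|_{p'} .
\]
Lemma \ref{lem:galerkin} below now gives $\|\nabla u\|_p\lesssim\tilde\eps_T$ for every fixed $2\le p<\infty$.

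\emph{Step 4: conclusion.} Take $p=2$ in case (a) and $p$ large in case (b). Let $\gamma_T=P_J\psi_L$ and
\[
\Dcal_T=\{B\in\dot V_J:\|\nabla u\|_p\le C_1\tilde\eps_T,\ \|h\|_2\le C_1\delta_T\}.
\]
The $\gamma_T$ are bounded in $C^1$. For large $C_1$, both $\Dcal_T$ and its translates by $t\gamma_T/\sqrt T$, $|t|\le1$, therefore have posterior probability tending to one. Moreover $|\gamma_T|_*\lesssim\sum_{l<J}2^{-\kappa(J-l)}2^{-l(q-d/2)}\to0$. This proves \eqref{shift}.

In case (a), choose $\tau\ge1$ with $d/2<\tau<s+1$. On $\Dcal_T$ we have $\|h\|_{H^\tau}\lesssim K^{\tau-1}\tilde\eps_T\to0$ and $\|\nabla h\|_\infty\lesssim1+K^{d/2}\tilde\eps_T=o(\sqrt T)$. So (A) holds. In case (b) we have $s>1$ and $q>1$. Then $P_JB_0$ and $\gamma_T$ are bounded in $C^2$, and $\|u\|_{C^2}\lesssim K^{1+d/p}\tilde\eps_T\to0$. So (B) holds.

In both cases $\|B\|_\infty$ is bounded on $\Dcal_T$, so $R(B)=O(\delta_T^2)=o(T^{-1/2})$. Also $|\ip h{\psi_L-\gamma_T}_L|\lesssim\tilde\eps_TK^{-q}=o(T^{-1/2})$. This is \eqref{linear}, and Theorem \ref{thm:general} applies.\qed

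\subsection{A Galerkin estimate}

The next lemma is a wavelet analogue of the $W^{1,p}$ stability of finite element methods. Its proof uses the superapproximation technique of Nitsche and Schatz \cite{NS}.

\begin{lemma}\label{lem:galerkin}
Let $2\le p<\infty$. For all large $J$ and all $u\in\dot V_J$,
\[
\|\nabla u\|_p\lesssim S(u):=\sup\{\ip uv_L:v\in V_J,\ \|\nabla v\|_{p'}\le1\}.
\]
\end{lemma}
\begin{proof}
\emph{Constant coefficients.} Suppose first that $\mu=1$. Write $u=\sum_nc_n\varphi(Kx-n)$, where $\varphi$ is the scaling function, $K=2^J$, and $c$ is a sequence on $(\Z/K\Z)^d$. Let $\partial c$ be its vector of forward differences. Since $\varphi$ has compact support and its translates sum to one, $\|\nabla u\|_p\lesssim K^{1-d/p}\|\partial c\|_{\ell^p}$. The same holds with $p'$.

If $v$ has coefficients $c'$, then $\int\nabla u\cdot\nabla v=K^{2-d}\ip{c}{\mathcal Ac'}$. Here $\mathcal A$ is the convolution operator with symbol
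\[
A(\xi)=\sum_{m\in\Z^d}|\xi+2\pi m|^2|\hat\varphi(\xi+2\pi m)|^2 .
\]
This is a trigonometric polynomial with $A(0)=0$. Orthonormality of the translates of $\varphi$ gives $A(\xi)\ge|\xi|^2$ on $[-\pi,\pi]^d$. So the symbols $(e^{i\xi_j}-1)(e^{-i\xi_k}-1)/A(\xi)$ have derivatives of order $m$ bounded by $C_m|\xi|^{-m}$. This remains true after a smooth cut-off at $|\xi|\simeq1/K$. By Mikhlin's multiplier theorem and transference \cite{CW}, $\partial\mathcal A^{-1}\partial^*$ is bounded on $\ell^{p'}((\Z/K\Z)^d)$, uniformly in $K$.

Choose $y$ with $\|y\|_{\ell^{p'}}=1$ and $\ip{\partial c}y=\|\partial c\|_{\ell^p}$, and take $c'=\mathcal A^{-1}\partial^*y$. Then $\int\nabla u\cdot\nabla v=K^{2-d}\|\partial c\|_{\ell^p}$ and $\|\nabla v\|_{p'}\lesssim K^{1-d/p'}$. This proves the lemma for $\mu=1$.

\emph{Superapproximation.} For $\zeta\in C^\infty$, $v\in V_J$ and $t\in\{p,p'\}$,
\begin{equation}\label{super}
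\|\nabla(I-P_J)(\zeta v)\|_t\le C_\zeta K^{-1}\|v\|_{W^{1,t}} .
\end{equation}
To see this, fix a cube $A$ of side $1/K$. For a fixed enlargement $A^*$, we have $\|\nabla(I-P_J)f\|_{L^t(A)}\lesssim\|\nabla f\|_{L^t(A^*)}$. With $\zeta_A,v_A$ the averages over $A^*$, write
\[
\zeta v=\zeta_Av+v_A(\zeta-\zeta_A)+(\zeta-\zeta_A)(v-v_A).
\]
The first term lies in $V_J$. For the second, $\|\nabla(I-P_J)\zeta\|_\infty\le C_\zeta/K$. By Poincar\'e's inequality, the gradient of the third has $L^t(A^*)$ norm at most $C_\zeta K^{-1}\|\nabla v\|_{L^t(A^*)}$. Summing over cubes gives \eqref{super}.

\emph{Freezing the coefficient.} Take a finite smooth partition of unity such that $\mu$ oscillates by at most $\epsilon$ on the support of each member $\zeta$. Let $v\in\dot V_J$ with $\|\nabla v\|_{p'}\le1$. Integration by parts and \eqref{super} give
\[
\ip{\zeta u}v_L\le\ip u{\zeta v}_L+C_\zeta\|u\|_p\le C_\zeta\big(S(u)+\|u\|_p+K^{-1}\|\nabla u\|_p\big).
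\]
Replacing $\mu$ on the left by one of its values on the support of $\zeta$ costs at most $\epsilon\|\nabla(\zeta u)\|_p$. Apply the constant coefficient case to $P_J(\zeta u)$ and use \eqref{super} again. We obtain
\[
\|\nabla(\zeta u)\|_p\le C\epsilon\|\nabla(\zeta u)\|_p+C_\zeta\big(S(u)+\|u\|_p+K^{-1}\|\nabla u\|_p\big),
\]
with $C$ independent of $\zeta$. Fix $\epsilon<1/(2C)$, sum over the partition and take $K$ large. This gives $\|\nabla u\|_p\lesssim S(u)+\|u\|_p$. Finally, $\|u\|_p\le\epsilon'\|\nabla u\|_p+C_{\epsilon'}\|u\|_2$ for every $\epsilon'>0$, and testing with a multiple of $u$ shows that $\|u\|_2\lesssim\|u\|_L\lesssim S(u)$.
\end{proof}

\end{document}
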